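# Sharp smoothness thresholds for Grushin pseudo-multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagchi, Basak, Garg and Ghosh proved weak type and sparse bounds for pseudo-multipliers of the Grushin operators $-\Delta_x-V(x)\Delta_y$. They assume $L^2$ boundedness and a number of derivatives governed by the homogeneous dimension. We obtain thresholds that depend only on the dimensions of the two variables, and we remove the $L^2$ hypothesis from the sparse bounds. If $d$ is the topological dimension, the sharp threshold is $d/2$ for domination by sparse $L^2$ averages and $(d+1)/2$ for weak type $(1,1)$. The coefficient $V$ need not be continuous. We also prove the Mihlin–Hörmander theorem with $s>d/2$ in all dimensions and all steps, which answers a question of Dall'Ara and Martini.

## 1. Introduction

Write $z=(x,y)\in\mathbb R^{n_1}\times\mathbb R^{n_2}$ and $d=n_1+n_2$. For a locally bounded measurable $V\ge0$, let
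$$L=L_V=-\Delta_x-V(x)\Delta_y$$
be the self-adjoint operator given by the form $\int|\nabla_Vf|^2$, where $\nabla_V=(\nabla_x,\sqrt V\nabla_y)$. The control distance is
$$\rho(z,w)=\sup\{|\phi(z)-\phi(w)|:\ \phi\text{ bounded and Lipschitz},\ |\nabla_V\phi|\le1\text{ a.e.}\}.$$
Its balls are denoted by $B(z,\tau)$.

For a bounded Borel symbol $m(z,\eta)$, the pseudo-multiplier is
$$m(z,L)f(z)=\big(m(w,L)f\big)(z)\big|_{w=z}.$$
It is defined initially on the dense space $\mathcal D$ of $L^2$ functions whose $L$-spectrum is compact in $(0,\infty)$. For a sparse family $\mathcal S$ of dyadic cubes of $(\mathbb R^d,\rho)$, drawn from finitely many fixed dyadic systems, put
$$\mathcal A_{r,\mathcal S}f=\sum_{P\in\mathcal S}\Big(\frac1{|P|}\int_P|f|^r\Big)^{1/r}\mathbf 1_P .$$

### 1.1. Previous results

Let $V=|x|^{2\kappa}$ or $V=\sum_jx_j^{2\kappa}$, with $\kappa$ a positive integer, and let $Q=d+\kappa n_2$. Bagchi, Basak, Garg and Ghosh [1, Theorems 1.3–1.5] consider symbols with
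$$|\partial_\eta^lm|\lesssim(1+\eta)^{-l}\quad(l\le\ell),\qquad |\nabla_V\partial_\eta^lm|\lesssim(1+\eta)^{-l+\delta/2}\quad(l\le\ell'),\tag{1.1}$$
where $0\le\delta<1$. Assuming that $m(z,L)$ is bounded on $L^2$, they prove:

- weak type $(1,1)$ if $\ell=Q+1$, without the second condition in (1.1);
- domination by $\mathcal A_{2,\mathcal S}$ if $\ell=\ell'+1=\lfloor Q/2\rfloor+1$;
- domination by $\mathcal A_{1,\mathcal S}$ if $\ell=\ell'+1=Q+1$.

The sequel [2] treats other symbol classes, again in terms of $Q$. For smooth symbols, $L^2$ boundedness was proved by Bagchi and Garg [3] when $\kappa=1$, and by Bernicot and Frey [4] for a class of sub-Laplacians. I know of no improvement of the three derivative counts above.

More is known about unweighted bounds for multipliers $m(L)$. Smoothness $s>Q/2$ in an $L^\infty$ Sobolev norm suffices for measurable $V\simeq|x|^{2\kappa}$ (Robinson and Sikora [14]). In the $L^2$ Sobolev norm, the following orders are known to suffice:

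- $s>d/2$ for $V=|x|^2$ (Martini and Sikora [13], Martini and Müller [12]);
- $s>\frac12\max\{d,(1+\kappa)n_2\}$ for $V=\sum_j|x_j|^{2\kappa}$ with $\kappa\ge\frac12$, including regular perturbations of the summands when $\kappa>\frac12$ (Chen and Sikora [5], Dall'Ara and Martini [7]);
- $s>d/2$ for $n_1=n_2=1$ and single-well potentials with scale-invariant $C^{1,\theta}$ regularity (Dall'Ara and Martini [8, 9]).

In [8, §1.1] it is asked whether $s>d/2$ suffices for every measurable $V$ comparable to one power of $|x|$ near $0$ and another near $\infty$. See also the open questions in [7].

### 1.2. New results

Let $D(x,\tau)$ denote a Euclidean ball in $\mathbb R^{n_1}$. Throughout, $V$ is not almost everywhere zero and
$$\operatorname*{ess\,sup}_{D(x,2\tau)}V\le \frac{C_V}{|D(x,\tau)|}\int_{D(x,\tau)}V\qquad\text{for all }x,\tau.\tag{V}$$
For the sparse bounds we also assume
$$C_V^{-1}v(|x|)\le V(x)\le C_Vv(|x|)\quad\text{for some nondecreasing }v.\tag{R}$$
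Every nonzero nonnegative polynomial satisfies (V). Every measurable $V\simeq v(|x|)$ with $v$ nondecreasing and doubling satisfies both conditions. This covers all the potentials in §1.1.

Fix $0\le\psi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}\eta)=1$ for $\eta>0$. Symbols are continuous in $\eta>0$, and $s>\frac12$. We use two conditions:
$$\sup_{z}\sup_{t>0}\|\psi\, m(z,t\,\cdot)\|_{H^s(\mathbb R)}\le1,\tag{S$_s$}$$
$$|m(z,\eta)-m(w,\eta)|\le\big(\sqrt\eta\,\rho(z,w)\big)^\gamma\min(\eta,\eta^{-1})^\beta .\tag{H}$$
Here $0<\gamma\le1$ and $\beta>0$ are arbitrary.

**Theorem 1.** Assume (V), (S$_s$) and (H), and let $T=m(z,L)$.

(a) If $s>\frac{d+1}2$, then $T$ is of weak type $(1,1)$. Here (H) may be replaced by the assumption that $T$ is bounded on $L^2$.

(b) If $1<p\le2$ and $s>\frac dp-\frac{d-1}2$, then $T$ is bounded on $L^p$.

(c) Assume also (R). Let $1\le r\le2$ and
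$$s>s_r:=\frac{n_1+1}r+\frac{n_2-1}2 .$$
In particular $s_2=d/2$. Then for every bounded compactly supported $f$ there is a sparse family $\mathcal S$ with $|Tf|\le C\mathcal A_{r,\mathcal S}f$ almost everywhere. The constant $C$ and the sparseness constant do not depend on $f$ or $m$.

By [11, Proposition 4.1], part (c) gives $\|T\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_{p/r}}^{\max\{1,1/(p-r)\}}$ for $r<p<\infty$.

**Theorem 2.** Assume (V). If $m=m(\eta)$ satisfies (S$_s$) with $s>d/2$, then $m(L)$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$. The Bochner–Riesz means $(1-tL)_+^\alpha$, $t>0$, are uniformly bounded on $L^1$ when $\alpha>(d-1)/2$.

We say that an estimate *fails* if it holds with no constant independent of the symbol.

**Theorem 3.** (a) Let $V$ satisfy (V) and be positive and Lipschitz near some point. If $1\le p<2$ and $s<\frac dp-\frac{d-1}2$, then weak type $(p,p)$ fails under (S$_s$) and (H), for $\gamma=1$ and some $\beta>0$. If $s<d/2$, then $L^q$ boundedness for large $q$, and domination by $\mathcal A_{r,\mathcal S}$ for every $r$, fail even for multipliers.

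(b) For every $\kappa>0$ there is $V\simeq|x|^{2\kappa}$, equal to $|x|^{2\kappa}$ outside a compact set, with the following property. Whenever $1\le r\le2$ and $s<s_r$, domination by $\mathcal A_{r,\mathcal S}$ fails even for multipliers.

Thus $(d+1)/2$ and $d/2$ are sharp for each operator considered in [1]. For $r<2$, the threshold $s_r$ is sharp in the class $V\simeq|x|^{2\kappa}$. I do not claim that it is sharp for the exact power, and I do not treat endpoint values of $s$.

**Comparison with [1].** Suppose (1.1) holds with $\ell\ge1$ and $\ell'=0$. Then $m(z,\eta)-m(z,0)$ satisfies (S$_\ell$) up to a constant. Its increments in $z$ are $O(\min(1,\rho\eta^{\delta/2}))$ for $\eta\ge1$ and $O(\min(\eta,\rho))$ for $\eta\le1$. So it satisfies (H), up to a constant, with $\gamma=\frac12$ and $\beta=\frac{1-\delta}4$. Multiplication by $m(z,0)$ is bounded on every $L^p$ and contributes nothing to the maximal operator $\mathcal M_T^\#$ used in §5.3. We therefore obtain the following.

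| Conclusion | Hypotheses in [1] | Hypotheses here |
|---|---|---|
| Weak type $(1,1)$, given the $L^2$ bound | $\ell=Q+1$ | $\ell=\lfloor\frac{d+1}2\rfloor+1$ |
| Domination by $\mathcal A_{2,\mathcal S}$ | $\ell=\lfloor\frac Q2\rfloor+1$, $\ell'=\lfloor\frac Q2\rfloor$, $L^2$ bound | $\ell=\lfloor\frac d2\rfloor+1$, $\ell'=0$ |
| Domination by $\mathcal A_{1,\mathcal S}$ | $\ell=Q+1$, $\ell'=Q$, $L^2$ bound | $\ell=n_1+\lfloor\frac{n_2+1}2\rfloor+1$, $\ell'=0$ |

### 1.3. Method

The Fourier transform in $y$ turns $L$ into the family $H_\sigma=-\Delta_x+\sigma V$, with $\sigma=|\lambda|^2$. Earlier sharp results analyse the eigenfunctions of $H_\sigma$. We instead make $\sigma$ complex. This gives a Plancherel estimate (§3), and both upper and lower bounds for propagation in $y$ (§4).

Several ingredients are borrowed. The dyadic decomposition in $\lambda$ follows [12]. Section 3 combines spectral averaging, in the spirit of Kotani, Simon–Wolff and Combes–Hislop, with a Morawetz multiplier of the kind used by Perthame and Vega for the Helmholtz equation. We also use Davies' exponential weights and the Coifman–Meyer expansion of a symbol. As in [1], sparse bounds come from the Lerner–Ombrosi principle in Lorist's form [11].

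**Conventions.** In §§2–5, implicit constants depend on $V$ only through $C_V$. They may depend on the dimensions and on the exponents involved. The exponent $M$ is arbitrarily large, $\varepsilon>0$ is arbitrarily small, and $\langle t\rangle=(1+|t|^2)^{1/2}$.

## 2. Preliminaries

### 2.1. Geometry

Put $a(x,\tau)=(\operatorname{ess\,sup}_{D(x,\tau)}V)^{1/2}$. By (V), $a>0$, and there is $k_0$ with $a(x,t\tau)\lesssim t^{k_0}a(x,\tau)$ for $t\ge1$. We have
$$B(z,\tau)\subset\{z':|x-x'|<\tau,\ |y-y'|<\tau a(x,\tau)\}\subset B(z,5\tau).\tag{2.1}$$
For the first inclusion, use the test function $\phi(z')=\min\{\tau,\max(|x'-x|,|y'-y|/a(x,\tau))\}$. For the second, an admissible $\phi$ is 1-Lipschitz in $x$, and $\phi(x'',\cdot)$ is $V(x'')^{-1/2}$-Lipschitz for almost every $x''$. Pass from $z$ to $z'$ through $(x'',y)$ and $(x'',y')$, where $x''\in D(x,\tau)$ and $V(x'')^{1/2}>|y-y'|/\tau$.

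Hence $|B(z,\tau)|\simeq\tau^da(x,\tau)^{n_2}$, and Lebesgue measure is doubling with exponent $Q_0=d+k_0n_2$.

Under (R),
$$a(x,1+|x-x'|)\lesssim a(x,1)+a(x',1).\tag{2.2}$$
Indeed, with $R=\max(|x|,|x'|)$, the left side is at most $a(0,1+3R)\lesssim v(R+\frac12)^{1/2}$. The right side dominates this quantity.

**Scaling.** The dilation $z\mapsto\tau z$ conjugates $\tau^2L_V$ to $L_{V(\tau\cdot)}$ and rescales the control distance by $\tau$. It preserves (V) and (R), with the same constant. Thus every estimate proved at scale 1 holds at all scales.

**Finite propagation.** Let $\phi$ be admissible and $\alpha>0$. Differentiating the weighted wave energy $\int e^{2\alpha\phi}(|u_t|^2+|\nabla_Vu|^2)$ gives
$$\|e^{\alpha\phi}\cos(t\sqrt L)f\|_2\le e^{\alpha|t|}\|e^{\alpha\phi}f\|_2 .$$
Letting $\alpha\to\infty$ gives the standard fact that the kernel of $\cos(t\sqrt L)$ is supported in $\{\rho\le|t|\}$.

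### 2.2. The Schrödinger semigroups

Let $b=V*\varphi_0$, where $\mathbf 1_{D(0,1)}\le\varphi_0\in C_c^\infty(D(0,2))$. By (V),
$$b(x)\simeq a(x,1)^2,\qquad V+|\nabla b|\lesssim b,\qquad b(x)\lesssim\langle x-x'\rangle^{2k_0}b(x').$$

We need an inequality of Fefferman–Phong type. For every unit cube $I$ and $0<\tau\le1$,
$$\int_I|u|^2\lesssim\tau^2\int_I|\nabla u|^2+\tau^{-2k_0}\int_I\frac Vb|u|^2.\tag{2.3}$$
To prove it, split $I$ into cubes $J$ of side comparable to $\tau$. The mean $u_J$ satisfies
$$|u_J|^2\int_JV\le2\int_JV|u|^2+2\|V\|_{L^\infty(J)}\int_J|u-u_J|^2 .$$
Now use $|J|^{-1}\int_JV\simeq\|V\|_{L^\infty(J)}\gtrsim\tau^{2k_0}b$ and Poincaré's inequality.

For $\sigma>0$ put $\omega=1+\sigma b$. Apply (2.3) on each unit cube with $\tau^{-2-2k_0}\simeq\omega$, and sum. This gives
$$\int\omega^{1/(1+k_0)}|u|^2\lesssim\int|\nabla u|^2+(1+\sigma V)|u|^2.\tag{2.4}$$

For $\operatorname{Re}\sigma>0$, define $H_\sigma$ by its closed sectorial form on $H^1\cap L^2(V\,dx)$. Its heat kernel is given by the Feynman–Kac formula
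$$p_t^\sigma(x,x')=g_t(x-x')\,\mathbb E\exp\Big(-\sigma\int_0^tV(\xi_\tau)\,d\tau\Big).$$
Here $g_t$ is the kernel of $e^{t\Delta}$ and $\xi$ is the corresponding Brownian bridge. Thus $p_t^\sigma$ is symmetric and holomorphic in $\sigma$, and $|p_t^\sigma|\le p_t^{\operatorname{Re}\sigma}\le g_t$. Write $p^\sigma_x=p_1^\sigma(x,\cdot)$.

**Lemma 4.** Let $\omega=1+(\operatorname{Re}\sigma)b$. For $\frac12\le t\le1$,
$$|p_t^\sigma(x,x')|\lesssim\omega(x)^{-M}\omega(x')^{-M}e^{-|x-x'|^2/8}.\tag{2.5}$$
If $\sigma>0$ and $|x-\tilde x|\le1$, then $\|p_x^\sigma-p^\sigma_{\tilde x}\|_2\lesssim|x-\tilde x|\,\omega(x)^{-M}$.

*Proof.* We may assume $\sigma>0$. Let $l=\log\min(\omega,K)$ with $K>1$, so that $|\nabla l|\lesssim1$. Put $u(t)=e^{Mtl}e^{-tH_\sigma}f$. For $0<t\le1$, (2.4) gives
$$\frac12\frac d{dt}\|u\|_2^2=\int\big(Ml+M^2t^2|\nabla l|^2-\sigma V\big)|u|^2-\int|\nabla u|^2\le C_M\|u\|_2^2 .$$
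Letting $K\to\infty$, we get $\|\omega^Me^{-tH_\sigma}\|_{2\to2}\lesssim1$. Hence, for $\frac12\le t\le1$,
$$p_t^\sigma(x,x')\le\|\omega^{-M}g_{t/3}(x-\cdot)\|_2\,\|\omega^Me^{-tH_\sigma/3}\|_{2\to2}\,\|g_{t/3}\|_2\lesssim\omega(x)^{-M}.$$
Symmetry and a geometric mean with $p_t^\sigma\le g_t$ give (2.5).

Next let $u=e^{-H_\sigma}f$ with $\|f\|_2=1$. Both $u$ and $H_\sigma u$ are images under $e^{-H_\sigma/2}$ of functions of bounded $L^2$ norm. So both are $O(\omega^{-M})$ pointwise, and so is $\Delta u=\sigma Vu-H_\sigma u$. The interior gradient estimate for $\Delta$ gives $|\nabla u|\lesssim\omega^{-M}$. Duality completes the proof. ∎

### 2.3. Rough kernel bounds

For bounded compactly supported $F$, the kernels of $F(H_\sigma)$ and $F(L)$ are
$$F(H_\sigma)(x,x')=\big\langle(e^{2\eta}F)(H_\sigma)p^\sigma_{x'},p^\sigma_x\big\rangle,$$
$$K_F(z,z')=(2\pi)^{-n_2}\int e^{i\lambda\cdot(y-y')}F(H_{|\lambda|^2})(x,x')\,d\lambda.\tag{2.6}$$
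The kernel $K_F$ is symmetric. For $0<\rho(z,w)\le1$ set
$$K_F^*=|K_F(z,z')|+\frac{|K_F(z,z')-K_F(w,z')|}{\rho(z,w)}.$$
If $F$ is supported in $[0,1]$, then Lemma 4, (2.1) and Cauchy–Schwarz in $\lambda$ give $K_F^*\lesssim\|F\|_\infty(|B(z,1)||B(z',1)|)^{-1/2}$. Scaling and a dyadic decomposition in $\eta$ then give, for some fixed $M_0$ and every $F$ for which the right side is finite,
$$K_F^*\lesssim\big(|B(z,1)||B(z',1)|\big)^{-1/2}\sup_\eta(1+\eta)^{M_0}|F(\eta)|.\tag{2.7}$$

For $N\ge1$, let $\mathcal F_N$ be the set of smooth $F$ supported in $[\frac14,4]$ with $\|F^{(j)}\|_2\le C_jN^j$ for all $j\ge0$. The constants $C_j$ are fixed and sufficiently large.

**Lemma 5.** For $F\in\mathcal F_N$,
$$K_F^*\lesssim N^{Q_0+1}|B(z,1)|^{-1}\big(1+\rho(z,z')/N\big)^{-M}.$$

*Proof.* If $\rho(z,z')\le4N$, use (2.7) and doubling. Otherwise put $R=\rho(z,z')/2$ and $\tilde F(\tau)=F(\tau^2)$. Take an even Schwartz function $\theta$ with $\hat\theta=1$ near $0$ and $\operatorname{supp}\hat\theta\subset[-1,1]$, and let $\theta_R=R\theta(R\,\cdot)$.

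By finite propagation, the kernel of $(\tilde F*\theta_R)(\sqrt L)$ vanishes at $(z,z')$ and at $(w,z')$. Taylor's formula and the decay of $\theta$ give
$$|\tilde F-\tilde F*\theta_R|(\tau)\lesssim N(N/R)^M\langle\tau\rangle^{-2M_0}.$$
Apply (2.7) to this difference and use doubling. ∎

## 3. Spectral averaging

The following estimate replaces eigenfunction bounds. It is uniform even at points where $V$ vanishes.

**Proposition 6.** For every Borel $F\ge0$ that is bounded and supported in $[\frac14,4]$, every $\mu>0$ and every $x_0$,
$$\int_{1/4}^4F(H_{\mu^2\sigma})(x_0,x_0)\,d\sigma\lesssim\|F\|_1 .$$

*Proof.* Condition (V) is invariant under translations and positive multiples. So we may assume $\mu=1$ and $x_0=0$. In Steps 1 and 2, $f$ is any function with
$$|f(x)|\le(1+b(x))^{-1}e^{-|x|^2/8}.\tag{3.1}$$

**Step 1: a damped Helmholtz equation.** Let $E\in[\frac14,4]$, $0<\epsilon\le1$ and $u=(H_{1-i}-E-i\epsilon)^{-1}f$. This resolvent exists because the numerical range of $H_{1-i}$ lies in the closed lower half-plane. We claim that
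$$P:=\int e^{-|x|^2/8}(|u|+|\nabla u|)\lesssim1.\tag{3.2}$$

Test the equation against $u$. The imaginary part gives $\int(V+\epsilon)|u|^2\le P$. The real part then gives $\epsilon\int|\nabla u|^2\le5P$.

Next test against $b_Ku$, where $b_K=\min(b,K)$. Since $|\nabla b_K|\lesssim b_K$, the real part gives
$$\int b_K|\nabla u|^2\lesssim\int b_K|u|^2+P.$$
On the other hand, (2.3) gives
$$\int b_K|u|^2\lesssim\tau^2\int b_K|\nabla u|^2+\tau^{-2k_0}\int V|u|^2 .$$
Fix $\tau$ small and let $K\to\infty$. We obtain $\int(b+\epsilon)(|u|^2+|\nabla u|^2)\lesssim P$. Therefore
$$-\Delta u-Eu=h:=f-(1-i)Vu+i\epsilon u,\qquad\int|h|(|u|+|\nabla u|)\lesssim P.\tag{3.3}$$

Let $\vartheta=(R^2+|x|^2)^{1/2}$ with $R\ge1$. The Morawetz identity reads
$$\operatorname{Re}\int h\Big(\nabla\vartheta\cdot\nabla\bar u+\tfrac12\Delta\vartheta\,\bar u\Big)=\int\nabla^2\vartheta(\nabla u,\nabla\bar u)-\frac14\int\Delta^2\vartheta\,|u|^2 .$$
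It follows by integration by parts with cutoffs, because $u\in H^1\cap H^2_{\rm loc}$. Uniformly in $R$, we have $\nabla^2\vartheta\ge R^2\vartheta^{-3}I$, $|\Delta^2\vartheta|\lesssim\vartheta^{-3}$ and $|\nabla\vartheta|+|\Delta\vartheta|\lesssim1$. So
$$R^2\int\vartheta^{-3}|\nabla u|^2\lesssim\int\vartheta^{-3}|u|^2+P.$$

Now test (3.3) against $\vartheta^{-3}u$. Since $E\ge\frac14$ and $|\nabla\vartheta^{-3}|\le3\vartheta^{-3}$, we get, again uniformly in $R$,
$$\int\vartheta^{-3}|u|^2\lesssim\int\vartheta^{-3}|\nabla u|^2+P.$$
Fix $R$ large. The last two inequalities and Cauchy–Schwarz give
$$P^2\lesssim\int\vartheta^{-3}(|u|^2+|\nabla u|^2)\lesssim P.$$
This proves (3.2).

**Step 2: averaging in $\sigma$.** The function
$$\mathfrak g(\sigma)=\operatorname{Im}\big\langle(H_\sigma-E-i\epsilon)^{-1}f,f\big\rangle$$
is harmonic near the closed half-disc $\{|\sigma-5|\le4.9,\ \operatorname{Im}\sigma\le0\}$. It is nonnegative on the half-disc, because it equals $\int(\epsilon-V\operatorname{Im}\sigma)|u_\sigma|^2$, where $u_\sigma=(H_\sigma-E-i\epsilon)^{-1}f$.

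Harmonic measure at $1-i$ has density bounded below on $[\frac14,4]$. Hence (3.2) gives
$$\int_{1/4}^4\mathfrak g(\sigma)\,d\sigma\lesssim\mathfrak g(1-i)\lesssim1 .$$
Consider the measure $\nu(I)=\int_{1/4}^4\langle\mathbf 1_I(H_\sigma)f,f\rangle\,d\sigma$. By the spectral theorem, the last bound implies $\nu([E-\epsilon,E+\epsilon])\lesssim\epsilon$. So $\nu$ has bounded density on $[\frac14,4]$, and
$$\int_{1/4}^4\big\|(e^{2\eta}F)^{1/2}(H_\sigma)f\big\|_2^2\,d\sigma\lesssim\|F\|_1.\tag{3.4}$$

**Step 3: point values.** The proposition is (3.4) with $f$ replaced by $p_{x_0}^\sigma$, which depends on $\sigma$. Apply Cauchy's estimates and (2.5) on the disc $|\sigma-4|\le31/8$. They give
$$p_{x_0}^\sigma=C\sum_{j\ge0}\Big(\frac{\sigma-4}{31/8}\Big)^jf_j,$$
where each $f_j$ satisfies (3.1). On $[\frac14,4]$ the ratio has modulus at most $30/31$. Minkowski's inequality and (3.4) finish the proof. ∎

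## 4. Estimates at one scale

### 4.1. Fixed frequency in $y$

For $\mu\in2^{\mathbb Z}$, define $K_F^\mu$ by inserting $\psi(|\lambda|/\mu)$ in (2.6). Thus $K_F=\sum_\mu K_F^\mu$. Write
$$X=|x-x'|,\qquad Y=|y-y'|,\qquad A=a(x,1+X),$$
$$\mathcal E_\mu=\big(1+\mu a(x,1)\big)\big(1+\mu a(x',1)\big)\big(1+\mu Y/N\big),\qquad \Lambda_\mu=\min(1,\mu A)^2X^2 .$$

**Lemma 7.** For $F\in\mathcal F_N$,
$$\|K_F^\mu(z,\cdot)\|_2\lesssim\mu^{n_2/2},\tag{4.1}$$
$$|K_F^\mu(z,z')|\lesssim\mu^{n_2}(1+\mu Y)^{-(n_2-1)/2},\tag{4.2}$$
$$|K_F^\mu(z,z')|\lesssim N\mu^{n_2}\mathcal E_\mu^{-M}.\tag{4.3}$$
If (R) holds and $X\ge1$, then also
$$|K_F^\mu(z,z')|\lesssim N\mu^{n_2}\big(N(1+\mu Y)/\Lambda_\mu\big)^M.\tag{4.4}$$

Estimate (4.3) bounds the displacement in $y$ from above, and (4.4) bounds it from below.

*Proof of (4.1) and (4.2).* Estimate (4.1) follows from Plancherel's theorem in $y'$ and Proposition 6 applied to $|F|^2$. In polar coordinates,
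$$K_F^\mu(z,z')=\mu^{n_2}\int_{1/4}^4J(u)\,F(H_{\mu^2u})(x,x')\,du,\tag{4.5}$$
where
$$J(u)=c\,\psi(\sqrt u)\,u^{n_2/2-1}\int_{S^{n_2-1}}e^{i\mu\sqrt u\,e\cdot(y-y')}\,de .$$
We have $|J|\lesssim(1+\mu Y)^{-(n_2-1)/2}$ and $|J^{(M)}|\lesssim(1+\mu Y)^M$. Also
$$|F(H_\sigma)(x,x')|^2\le|F|(H_\sigma)(x,x)\,|F|(H_\sigma)(x',x').$$
So Proposition 6 gives (4.2).

*Proof of (4.3).* Fourier inversion for $e^{3\eta}F$ gives
$$F(\eta)=\int G(t)e^{-(3+it)\eta}\,dt,\qquad\int|G(t)|\langle t\rangle^j\,dt\lesssim N^{j+1}.\tag{4.6}$$
Let $\zeta=1+it$. When $\operatorname{Re}(\zeta\sigma)>0$, the form
$$\mathfrak a(f,g)=\zeta\int\nabla f\cdot\nabla\bar g+\zeta\sigma\int Vf\bar g$$
is closed, sectorial and accretive, and its domain does not depend on $\sigma$. Hence $e^{-\zeta H_\sigma}$ is a contraction that depends holomorphically on $\sigma$ [10, VII §4 and IX §2]. When also $\operatorname{Re}\sigma>0$, define the holomorphic function
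$$\Phi_t(\sigma)=\int p_x^\sigma\;e^{-\zeta H_\sigma}p_{x'}^\sigma .$$
For $\sigma>0$ we have $F(H_\sigma)(x,x')=\int G(t)\Phi_t(\sigma)\,dt$.

Let $\sigma_0>0$. On the disc $|\sigma-\sigma_0|\le\sigma_0/(2\langle t\rangle)$, both $\operatorname{Re}\sigma$ and $\operatorname{Re}(\zeta\sigma)$ are at least $\sigma_0/2$. Cauchy's estimates and (2.5) give
$$|\Phi_t^{(j)}(\sigma_0)|\lesssim(\langle t\rangle/\sigma_0)^j(1+\sigma_0b(x))^{-M}(1+\sigma_0b(x'))^{-M}.$$
Integration by parts in $\lambda$, together with (4.6), proves (4.3).

*Proof of (4.4).* For real bounded Lipschitz $\phi$,
$$\begin{aligned}\operatorname{Re}\mathfrak a(e^{-\phi}f,e^\phi f)&\ge\int|\nabla f|^2-2|t||\nabla\phi||f||\nabla f|+\big(\operatorname{Re}(\zeta\sigma)V-|\nabla\phi|^2\big)|f|^2\\&\ge\int\big(\operatorname{Re}(\zeta\sigma)V-\langle t\rangle^2|\nabla\phi|^2\big)|f|^2 .\end{aligned}$$
So $e^\phi e^{-\zeta H_\sigma}e^{-\phi}$ is a contraction whenever
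$$\langle t\rangle^2|\nabla\phi|^2\le\operatorname{Re}(\zeta\sigma)V.\tag{4.7}$$

Assume $t\ge0$; the other case follows by complex conjugation. Take $\sigma=\mu^2(u-i\tau)$ with $\frac14\le u\le4$ and $0\le\tau\le1$. Then $\operatorname{Re}(\zeta\sigma)=\mu^2(u+t\tau)\ge\mu^2\tau\langle t\rangle/4$.

Let $x_*$ be whichever of $x,x'$ has the larger norm, so that $|x_*|\ge X/2\ge\frac12$. By (R) and doubling, $V\gtrsim v(|x_*|/2)\gtrsim A^2$ on $D(x_*,X/4)$. So, for small $c>0$, (4.7) holds for
$$\phi=\pm\alpha\min(|\cdot-x_*|,X/4),\qquad\alpha=c\min(1,\mu A)\sqrt{\tau/\langle t\rangle}\le1 .$$
Choose the sign so that $\phi(x)-\phi(x')=\alpha X/4$. The Gaussian bound gives
$$|\Phi_t(\mu^2(u-i\tau))|\le\|e^{-\phi}p_x^\sigma\|_2\|e^\phi p_{x'}^\sigma\|_2\lesssim\exp\Big(-c'\sqrt{\tau\Lambda_\mu/\langle t\rangle}\Big).$$

An $M$-fold primitive of $u\mapsto\Phi_t(\mu^2u)$ is
$$\frac1{(M-1)!}\int_{1-i}^u(u-\xi)^{M-1}\Phi_t(\mu^2\xi)\,d\xi .$$
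Integrate from $1-i$ horizontally to $u-i$, and then vertically to $u$. The preceding bound shows that the primitive is $O((\langle t\rangle/\Lambda_\mu)^M)$. Now integrate by parts $M$ times in (4.5) and use (4.6). ∎

### 4.2. The main estimates

Let $\mathcal M^c_r$ and $\mathcal M_r$ be the centred and uncentred $L^r$ maximal operators for $\rho$.

**Proposition 8.** If $F_1,\dots,F_n\in\mathcal F_N$, then
$$\sup_z\Big\|\Big(\sum_i|K_{F_i}(z,\cdot)|^2\Big)^{1/2}\Big\|_1\lesssim n^{1/2}N^{d/2+\varepsilon}.\tag{4.8}$$
If (R) holds, $F\in\mathcal F_N$ and $1\le r\le2$, then
$$|F(L)g(z)|\lesssim N^{s_r+\varepsilon}\mathcal M_r^cg(z).\tag{4.9}$$

*Proof.* It suffices to prove these bounds with $C\varepsilon$ in place of $\varepsilon$. Fix $z$ and put
$$N_1=N^{1+\varepsilon},\qquad B=B(z,N_1),\qquad\mu_0=\frac1{a(x,N_1)},\qquad\mu_1=\frac{N^\varepsilon}{a(x,1)},\qquad\theta_\mu=\min\Big(1,\frac\mu{\mu_0}\Big).$$
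By Lemma 5, the complement of $B$ contributes $O(n^{1/2})$ to (4.8) and $O(\mathcal M_1^cg(z))$ to (4.9). Since $\mu_1/\mu_0\lesssim N^C$,
$$\sum_{\mu\le\mu_1}\theta_\mu^{1/2}\lesssim\log(2N).\tag{4.10}$$

Call a function on $B$ *negligible* if it is $O(N^{-M}|B(z,1)|^{-1})$ for every $M$. As $|B|\lesssim N^C|B(z,1)|$, such functions can be discarded in all the estimates below.

Let $\Omega_\mu=\{z'\in B:\mathcal E_\mu\le N^\varepsilon\}$. This set does not depend on $F$, and it is empty for $\mu>\mu_1$. By (4.3),
$$\sum_\mu|K_F^\mu|\mathbf 1_{B\setminus\Omega_\mu}\lesssim N^{-M}\sum_\mu\frac{\mu^{n_2}}{(1+\mu a(x,1))^{n_2+1}}\lesssim\frac{N^{-M}}{|B(z,1)|}.$$
So only $\sum_{\mu\le\mu_1}K_F^\mu\mathbf 1_{\Omega_\mu}$ remains.

On $\Omega_\mu$ we have $X\le N_1$ and $Y\le N_1/\max(\mu,\mu_0)$. Thus $|\Omega_\mu|\lesssim N_1^d(\theta_\mu/\mu)^{n_2}$. By Cauchy–Schwarz and (4.1), the piece with index $\mu$ contributes $O(n^{1/2}N_1^{d/2}\theta_\mu^{n_2/2})$ to (4.8). Summing with (4.10) proves (4.8).

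Now assume (R), and put $W(z')=|B(z,R)|$, where $R=1+\rho(z,z')$. We have
$$R\,a(x,R)\lesssim Y+(1+X)A .$$
If $R\le10(1+X)$, this follows from doubling. Otherwise $\rho(z,z')\ge R/2$ and $X<R/10$, so (2.1) forces $Y\ge\frac R{10}a(x,\frac R{10})$.

Put $U=\mu(Y+(1+X)A)$. On $B$ we have $U\lesssim N_1\mu/\mu_0$. On $\Omega_\mu$ we have $\mu Y\le N_1$, and $\mu A\lesssim N^\varepsilon$ by (2.2). Therefore, on $\Omega_\mu$,
$$W\lesssim N_1^{n_1}(U/\mu)^{n_2},\qquad U\lesssim N^{1+2\varepsilon}\theta_\mu.\tag{4.11}$$
Together with (4.1) and (4.10), this gives
$$\int_BW|K_F(z,\cdot)|^2\lesssim N^{d+C\varepsilon}.\tag{4.12}$$

We next prove a pointwise bound. By (4.4), the terms with $X\ge1$ and $\Lambda_\mu>N_1(1+\mu Y)$ have a negligible sum over $\mu\le\mu_1$. On the rest of $\Omega_\mu$, we use $\mu A\lesssim N^\varepsilon\min(1,\mu A)$ and $\mu Y\le N_1$ to get
$$U^2\lesssim N^{1+3\varepsilon}(1+\mu Y).$$
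There (4.2) and (4.11) give
$$W|K_F^\mu|\lesssim N_1^{n_1}\,U\Big(\frac{U^2}{1+\mu Y}\Big)^{(n_2-1)/2}\lesssim N^{s_1+C\varepsilon}\theta_\mu .$$
Hence
$$\sup_BW|K_F(z,\cdot)|\lesssim N^{s_1+C\varepsilon}.\tag{4.13}$$

For $1<r\le2$ we have $W^{r'/r}|K_F|^{r'}=(W|K_F|)^{r'-2}\,W|K_F|^2$, and $s_1-(2s_1-d)/r'=s_r$. So (4.12) and (4.13) imply
$$\|W^{1/r}K_F(z,\cdot)\|_{L^{r'}(B)}\lesssim N^{s_r+C\varepsilon}\qquad(1\le r\le2).$$
Finally, a decomposition into dyadic annuli gives $\int_B|g|^r/W\lesssim\log(2N)\,\mathcal M_r^cg(z)^r$. Hölder's inequality proves (4.9). ∎

## 5. Proofs of Theorems 1 and 2

Choose $\chi,\tilde\chi\in C_c^\infty(\frac14,4)$ with $\chi=1$ on $[\frac12,2]$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. Expanding in a Fourier series on $(0,2\pi)$ gives
$$\psi(\eta)m(z,2^j\eta)=\sum_{k\in\mathbb Z}c_{j,k}(z)e_k(\eta),\qquad e_k=\chi e^{ik\eta},\qquad\sum_k\langle k\rangle^{2s}|c_{j,k}(z)|^2\lesssim1 .$$
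Let $\tau_j=2^{-j/2}$. Under (H),
$$|c_{j,k}(z)-c_{j,k}(w)|\lesssim2^{-\beta|j|}(\rho(z,w)/\tau_j)^\gamma.\tag{5.1}$$
For $N=1,2,4,\dots$ put
$$T_j^N=\sum_{N\le1+|k|<2N}c_{j,k}(z)\,e_k(2^{-j}L).$$
Each $e_k$ in this sum belongs to $\mathcal F_N$. So does $N^s\sum_kc_{j,k}(z)e_k$ for each fixed $z$, where $k$ runs over the same range.

Cauchy–Schwarz in $k$ gives
$$\|T_j^N\|_{2\to2}\lesssim N^{1/2-s}.\tag{5.2}$$
In particular $T\psi(2^{-j}L)=\sum_NT_j^N$. Whenever $T$ is bounded on $L^2$, it follows that
$$|Tf|\le\sum_{j,N}|T_j^Nf|\quad\text{a.e., for }f\in L^2.\tag{5.3}$$

### 5.1. The $L^2$ bound

Assume (H), and let $\Pi_j=\tilde\chi(2^{-j}L)$. Then $T_j^N=T_j^N\Pi_j$ and
$$(1-\Pi_j)T_j^N=\sum_k[c_{j,k},\Pi_j]\,e_k(2^{-j}L).$$
Lemma 5, (5.1) and Schur's test give $\|[c_{j,k},\Pi_j]\|_{2\to2}\lesssim2^{-\beta|j|}$. Thus
$$\sum_j\|(1-\Pi_j)T_j^N\|_{2\to2}\lesssim\sum_j\min(N^{1/2-s},N2^{-\beta|j|})\lesssim N^{1/2-s}\log(2N).$$
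By almost orthogonality and (5.2), the sum $\sum_j\Pi_jT_j^N\Pi_j$ converges strongly and has norm $O(N^{1/2-s})$. So $T^N=\sum_jT_j^N$ satisfies
$$\|T^N\|_{2\to2}\lesssim N^{1/2-s+\varepsilon},\tag{5.4}$$
and $T=\sum_NT^N$ is bounded on $L^2$.

### 5.2. Weak type and $L^p$ bounds

Let $s_*=(d+1)/2$ in general, and $s_*=d/2$ when $m$ does not depend on $z$. Then
$$\|T_j^N\|_{1\to1}\lesssim N^{s_*-s+\varepsilon}.\tag{5.5}$$
For multipliers this is (4.8) with $n=1$. In general, apply Cauchy–Schwarz in $k$, the symmetry of the kernels of $e_k(2^{-j}L)$, and (4.8) with $n\lesssim N$.

Let $f\in L^2$ have mean zero and be supported in a ball $B$ of radius $\tau$. Then
$$\|T_j^Nf\|_{L^1((2B)^c)}\lesssim\min\Big\{N^{s_*-s+\varepsilon},\ N^C\frac\tau{\tau_j},\ N^C\frac{\tau_j}\tau\Big\}\|f\|_1 .$$
The second bound uses the mean zero condition and the Lipschitz estimate of Lemma 5 in the integration variable. The third uses the decay in Lemma 5. Neither uses (H). Summing in $j$ gives
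$$\sum_j\|T_j^Nf\|_{L^1((2B)^c)}\lesssim N^{s_*-s+\varepsilon}\log(2N)\|f\|_1.\tag{5.6}$$

We use the following consequence of the Calderón–Zygmund decomposition [6]. If a linear operator $S$ satisfies $\|S\|_{2\to2}\le C_S$ and $\|Sf\|_{L^1((2B)^c)}\le C_S\|f\|_1$ for all such $f$ and $B$, then its weak $(1,1)$ norm is $O(C_S)$.

With (5.3), (5.6) and §5.1, this proves Theorem 1(a) and the weak type bound in Theorem 2. The $L^p$ bounds in Theorem 2 follow by interpolation and duality.

Applied to $T^N$, the same criterion gives weak $(1,1)$ norm $O(N^{(d+1)/2-s+2\varepsilon})$. Marcinkiewicz interpolation with (5.4) gives
$$\|T^N\|_{p\to p}\lesssim N^{d/p-(d-1)/2-s+2\varepsilon}\qquad(1<p\le2).$$
Summing in $N$ proves Theorem 1(b).

For the Bochner–Riesz means, (5.5) and scaling give $\|(\psi F)(tL)\|_{1\to1}\lesssim\|\psi F\|_{H^s}$ when $s>d/2$. Take $d/2<s<\alpha+\frac12$ and $F_\alpha(\eta)=(1-\eta)_+^\alpha-e^{-\eta}$. Then $\sum_j\|\psi F_\alpha(2^j\cdot)\|_{H^s}<\infty$, and $e^{-tL}$ is a contraction on $L^1$. This completes the proof of Theorem 2. ∎

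### 5.3. Sparse domination

For a sufficiently large structural constant $\alpha\ge3$, define
$$\mathcal M_T^\#f(z)=\sup_{B\ni z}\ \operatorname*{ess\,sup}_{z_1,z_2\in B}\big|T(f\mathbf 1_{(\alpha B)^c})(z_1)-T(f\mathbf 1_{(\alpha B)^c})(z_2)\big|.$$
Lorist's theorem [11, Theorem 1.1] states that if a linear operator $T$ and $\mathcal M_T^\#$ are both of weak type $(r,r)$, then the sparse bound of Theorem 1(c) holds. Its constant is controlled by the two weak norms.

We have $s_r\ge\frac dp-\frac{d-1}2$ for $p=r$. So $T$ is of weak type $(r,r)$ by parts (a) and (b). It remains to prove $\mathcal M_T^\#f\lesssim\mathcal M_rf$. By truncation we may assume $f\in L^2\cap L^r$.

Let $B\ni z$ have radius $\tau$, let $z_1,z_2\in B$, and put $g=f\mathbf 1_{(\alpha B)^c}$. The function $g$ vanishes on $B(z_i,2\tau)$, and this ball contains $z$. Hence $\mathcal M_r^cg(z_i)\le\mathcal M_rf(z)$. We claim that
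$$|T_j^Ng(z_1)-T_j^Ng(z_2)|\lesssim\min\Big\{N^{s_r-s+\varepsilon},\ N^C\Big(\frac\tau{\tau_j}\Big)^\gamma,\ N^C\frac{\tau_j}\tau\Big\}\mathcal M_rf(z).$$

The first bound is (4.9) at scale $\tau_j$, applied with the symbol frozen at $z_i$.

The second is needed only when $2\tau\le\tau_j$. In that case Lemma 5 and (5.1) bound the difference of the two kernels by a constant times
$$N^C(\tau/\tau_j)^\gamma\,|B(z_1,\tau_j)|^{-1}\big(1+\rho(z_1,z')/\tau_j\big)^{-Q_0-2}.$$

The third follows from the decay in Lemma 5, because $g$ vanishes on $B(z_i,2\tau)$.

The sum of the minima over $j$ is $O(N^{s_r-s+\varepsilon}\log(2N))$, which is summable in $N$. By (5.3), this proves Theorem 1(c). ∎

## 6. Sharpness

### 6.1. Proof of Theorem 3(a)

We use a quantitative form of the transplantation argument of Mityagin and of Kenig, Stanton and Tomas.

After translating $x$ and dilating $y$, assume that $V(0)=1$ and that $V$ is Lipschitz near $0$. By (V), $V$ has polynomial growth. So $|V(hx)-1|\lesssim h\langle x\rangle^C$ for $0<h\le1$.

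Let $L_h=L_{V(h\cdot)}$, and fix a Schwartz function $f$ with $\hat f=1$ on $\{|\xi|\le2\}$. Duhamel's formula gives $\|e^{itL_h}f-e^{-it\Delta}f\|_2\lesssim h\langle t\rangle^{C'}$. By Fourier inversion in $\eta$, there is an integer $M_1$ such that
$$\|n(z,L_h)f-n(z,-\Delta)f\|_2\lesssim h\sup_z\|n(z,\cdot)\|_{C^{M_1}}\tag{6.1}$$
for all symbols $n$ supported in $\frac12\le\eta\le2$. Take $N$ large and $h=N^{-M_1-s-d}$. For both symbols below, the error in (6.1) is $O(N^{-s-d})$.

**Pseudo-multipliers.** Let
$$n(z,\eta)=N^{-s}\psi(|z|/N)\,\psi(\eta)\,e^{-i|z|\sqrt\eta}.$$
The Fourier transform of surface measure on $S^{d-1}$ is $|z|^{-(d-1)/2}(ce^{i|z|}+\bar ce^{-i|z|}+O(|z|^{-1}))$, with $c\ne0$. Polar coordinates therefore give
$$|n(z,-\Delta)f(z)|\gtrsim N^{-s-(d-1)/2}\quad\text{wherever }\psi(|z|/N)\ge\tfrac12 .$$
This set has measure comparable to $N^d$. By (6.1) and Chebyshev's inequality,
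$$\|n(z,L_h)\|_{L^p\to L^{p,\infty}}\gtrsim N^{d/p-(d-1)/2-s}.$$

By scaling, $m(z,L)$ has the same norm, where $m(z,\eta)=n(z/h,h^2\eta)$. This symbol satisfies (S$_s$) up to a constant. Its support in $z$ lies in a fixed bounded set, so (2.1) gives
$$|m(z,\eta)-m(w,\eta)|\lesssim N^{-s}\min(1,|z-w|/h)\lesssim N^{-s}\rho(z,w)/h .$$
On the support of $m$ we have $\eta\simeq h^{-2}$. So (H) holds up to a constant, with $\gamma=1$ and $\beta=s/(2(M_1+s+d))$. Letting $N\to\infty$ proves the first assertion.

**Multipliers.** Let $n(\eta)=N^{-s}\psi(\eta)e^{iN\eta}$ and $g=e^{-iN\Delta}\psi(-\Delta)f$. Then $\|g\|_2\simeq1$, and the dispersive estimate gives $\|g\|_q\lesssim N^{-d(1/2-1/q)}$ for $q\ge2$. By (6.1), $|\langle n(L_h)f,g\rangle|\gtrsim N^{-s}$. Hence, by duality and scaling,
$$\|n(h^2L)\|_{q\to q}\gtrsim N^{d(1/2-1/q)-s}.$$
If $s<d/2$, this is unbounded for all large $q$. Since $\mathcal A_{r,\mathcal S}$ is bounded on $L^q$ for $r<q<\infty$, sparse domination fails too. ∎

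### 6.2. Proof of Theorem 3(b)

We construct a potential that refocuses waves, as happens on a sphere. Let
$$V_0(x)=\sec^2\big(\min(|x|,\pi/3)\big),\qquad H=-\Delta+\ell^2V_0 ,$$
where $\ell$ is large. The spectrum of $H$ below $4\ell^2$ is discrete.

**Step 1: eigenvalues.** We claim that every eigenvalue $E\le2\ell^2$ with a radial eigenfunction satisfies
$$\sqrt E\in\ell+\tfrac{n_1}2+2\mathbb Z+O(1/\ell).\tag{6.2}$$

Write $t=|x|$. On $L^2((0,\frac\pi2),\sin^{n_1-1}t\,dt)$, consider the Pöschl–Teller operator
$$P=-\partial_t^2-(n_1-1)\cot t\,\partial_t+\ell^2\sec^2t .$$
Let $\nu>1$ solve $\nu(\nu-1)=\ell^2$. Direct calculation gives
$$P\cos^kt=k(k+n_1-1)\cos^kt+\big(\ell^2-k(k-1)\big)\cos^{k-2}t .$$
So $P$ has eigenfunctions $\cos^\nu t\;q_j(\cos^2t)$, where $q_j$ is a polynomial of degree $j$. The eigenvalues are $E_j=(\nu+2j)(\nu+2j+n_1-1)$. These eigenfunctions are orthogonal, and they are complete by Weierstrass' theorem.

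Let $u$ be a normalized radial eigenfunction of $H$ with eigenvalue $E\le2\ell^2$. For $t\ge0.8$ we have $V_0\ge\sec^2(0.8)>2$. So the standard Agmon estimate gives $\|u\|_{H^1(t\ge0.9)}=O(e^{-c\ell})$.

Take a smooth radial cutoff $\theta$ equal to 1 for $t\le0.9$ and supported in $t\le1$. Put $J=(\sin t/t)^{(n_1-1)/2}$ and $\tilde u=\theta u/J$. Then
$$(P-E)\tilde u=J^{-1}(H-E)(\theta u)+\frac{\Delta J}J\tilde u .$$
Thus $\|\tilde u\|\simeq1$ and $\|(P-E)\tilde u\|\lesssim1$. By Parseval's identity, $|E-E_j|\lesssim1$ for some $j$. Since $\nu=\ell+\frac12+O(1/\ell)$, this proves (6.2).

**Step 2: refocusing.** Fix nonzero nonnegative functions $\phi\in C_c^\infty(1,1.1)$ and $\varphi\in C_c^\infty(0.8,0.9)$, and a nonzero radial $g\in C_c^\infty(D(0,1))$. For large $R$ define
$$m_R(\eta)=\phi(\sqrt\eta/R)e^{i\pi\sqrt\eta},\qquad\hat w_0(\lambda)=\varphi(|\lambda|/R),\qquad\hat w_1(\lambda)=e^{-i\pi|\lambda|}\varphi(|\lambda|/R).$$
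Put $g_R=g(R\,\cdot)$ and $f_i=g_R\otimes w_i$.

On the supports of these cutoffs, $E\le2|\lambda|^2$. So Plancherel's theorem and (6.2) give
$$\langle m_R(L_{V_0})f_1,f_0\rangle=c\,e^{i\pi n_1/2}\big(1+O(R^{-1})\big)\int\varphi(|\lambda|/R)^2\big\langle\phi(\sqrt H/R)g_R,g_R\big\rangle\,d\lambda ,$$
where $H$ is taken with $\ell=|\lambda|$.

Put $\tau=|\lambda|/R$. By scaling, the last inner product equals
$$R^{-n_1}\big\langle\phi\big((-\Delta+\tau^2V_0(\cdot/R))^{1/2}\big)g,g\big\rangle .$$
As $R\to\infty$, the operators $-\Delta+\tau^2V_0(\cdot/R)$ converge to $-\Delta+\tau^2$ in the strong resolvent sense. The limiting inner product is positive, because $\tau<1$ and $\hat g$ is analytic and nonzero. Fatou's lemma gives
$$|\langle m_R(L_{V_0})f_1,f_0\rangle|\gtrsim R^{n_2-n_1}.\tag{6.3}$$

The standard Euclidean kernel bounds are
$$|w_0(y)|\lesssim R^{n_2}(1+R|y|)^{-M},\qquad|w_1(y)|\lesssim R^{(n_2+1)/2}\big(1+R\big||y|-\pi\big|\big)^{-M}.$$
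So we may truncate $f_0$ to $|y|\le1$ and $f_1$ to $2\le|y|\le4$ without affecting (6.3). Moreover,
$$\|f_0\|_1\lesssim R^{-n_1},\qquad\|f_1\|_r\lesssim R^{(n_2+1)/2-(n_1+1)/r}.$$
Therefore
$$|\langle m_R(L_{V_0})f_1,f_0\rangle|\gtrsim R^{s_r}\|f_1\|_r\|f_0\|_1.\tag{6.4}$$

**Step 3: conclusion.** Take $|x_0|=20$. Let $V=V_0(\cdot-x_0)$ on $D(x_0,10)$ and $V=|x|^{2\kappa}$ elsewhere. Translate $f_0$ and $f_1$ by $x_0$.

By finite propagation and uniqueness, the wave propagators for $V$ and $V_0(\cdot-x_0)$ agree on $f_1$ for $|t|\le4$. The Fourier transform of $\tau\mapsto m_R(\tau^2)$ has $L^1$ norm $O(R^{-M})$ outside $[-4,4]$. Hence (6.4) holds for $L_V$.

The supports of $f_0$ and $f_1$ lie in two fixed disjoint compact sets. Fix a point of the first set, and consider the dyadic cubes that contain it and meet the second. Their diameters are bounded below, there are boundedly many in each generation, and their measures grow at least geometrically. Thus $\mathcal A_{r,\mathcal S}f_1\lesssim\|f_1\|_r$ on $\operatorname{supp}f_0$, uniformly in $\mathcal S$ and $R$.

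Finally, $R^{-s}m_R$ satisfies (S$_s$) up to a constant. A uniform sparse bound and (6.4) would therefore give $R^{s_r}\lesssim R^s$ for all large $R$. This forces $s\ge s_r$. ∎
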